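\documentclass[11pt]{article}
\usepackage[a4paper, margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\sc\Large A coarse metric characterisation of products among bounded convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if a bounded convex domain in $\CC^n$, with its Kobayashi distance, is isometric up to an additive error to a sup-product of unbounded metric spaces, then a complex linear change of coordinates turns it into a product of convex domains, and the given map is at bounded distance from a product map. Nothing is assumed about the boundary of the domain or about the geometry of the factors. It follows that the decomposition of a bounded convex domain into irreducible factors is invariant under rough isometries, and that a bounded convex domain in $\CC^n$ which is roughly isometric to the polydisc $\Delta^n$ is biholomorphic to it.

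The result is derived from a splitting criterion for quasi-isometries, stated in terms of the complex faces of the domain. Its proof shows that each metric factor gives rise to an algebraic variety of outer normals, and that these varieties are linear.
\end{abstract}

{\small {\bf Keywords:} Convex domains, Kobayashi distance, rough isometries, product metric spaces, de Rham decomposition, complex faces, holomorphic chains}

{\small {\bf Subject Classification:} Primary 32F45; Secondary 51F30, 52A20}

\section{Introduction}
Poincar\'e's theorem \cite{Po} that the ball and the polydisc in $\CC^n$ are not biholomorphic for $n\geq 2$ suggests that being a product is an intrinsic property of a domain. Lemmens \cite{Le} showed that the obstruction is visible in the asymptotic geometry of the Kobayashi distance: a product of bounded convex domains has no isometric embedding into a product of fewer strongly convex domains with $C^3$-boundary. This leads to a basic question. Which convex domains look like products from the point of view of their asymptotic metric geometry? We shall see that, if distances are measured up to a bounded error, only the obvious ones do.

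A map $f\colon (M,d)\to(M',d')$ is a \emph{quasi-isometry} if there are $L\geq1$ and $C\geq0$ such that
\[
L^{-1}d(x,y)-C\leq d'(f(x),f(y))\leq L\,d(x,y)+C\quad\text{for all }x,y\in M,
\]
and each point of $M'$ is within distance $C$ of $f(M)$. It is a \emph{rough isometry} if one can take $L=1$. Domains will always carry the Kobayashi distance, and products of metric spaces the sup-metric. The two conventions agree on product domains, by the product property \cite[Theorem 3.1.9]{Ko}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\CC^n$ be a bounded convex domain, let $M_1,\dots,M_r$ be unbounded metric spaces, and let $f\colon\Omega\to\prod_{j=1}^rM_j$ be a rough isometry. Then there are a complex linear isomorphism $T\colon\CC^n\to\prod_{j=1}^r\CC^{n_j}$, bounded convex domains $\Omega_j\subset\CC^{n_j}$, and rough isometries $f_j\colon\Omega_j\to M_j$ such that
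\[
T(\Omega)=\Omega_1\times\dots\times\Omega_r
\]
and $f$ is at bounded distance from $(f_1\times\dots\times f_r)\circ T$.
\end{theorem}

Call a bounded convex domain \emph{irreducible} if it is not complex linearly equivalent to a product of two domains of positive dimension. Strictly convex domains and convex domains with $C^1$-boundary are examples.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item If $\Omega_1,\dots,\Omega_r$ and $\Omega_1',\dots,\Omega_s'$ are irreducible bounded convex domains and $f\colon\prod_i\Omega_i\to\prod_j\Omega'_j$ is a rough isometry, then $r=s$. Moreover, after reordering the factors, $f$ is at bounded distance from a product of rough isometries $\Omega_j\to\Omega'_j$.
\item A bounded convex domain in $\CC^n$ is roughly isometric to a product of $n$ unbounded metric spaces if and only if it is biholomorphic to the polydisc $\Delta^n$.
\end{enumerate}
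\end{corollary}

Poincar\'e's theorem is contained in either part. For surjective maps, part (i) removes all regularity assumptions from Lemmens's theorem; general embeddings are not considered here. Earlier splitting results for these distances concern exact isometries and special factors: products of balls in work of Zwonek \cite{Zw}, and bounded symmetric domains in work of Lemmens and Walsh \cite{LW}. Isometries of other sup-products were studied by Malone \cite{Ma} and Walsh \cite{Wa}. On the holomorphic side, Suffridge \cite{Su} proved that convex biholomorphic images of the polydisc are linearly products, and Liu and Ren \cite{LR} extended this to products of convex circular domains. Theorem \ref{thm:main} may also be compared with the de Rham theorems of Foertsch and Lytchak \cite{FL} for $\ell^2$-products of geodesic spaces, and of Kapovich, Kleiner and Leeb \cite{KKL} for quasi-isometries in non-positive curvature.

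A rough isometry need not be continuous, so it cannot be differentiated, and in general it retains little of the complex structure. For example, all smoothly bounded strongly convex domains in $\CC^n$, $n\geq 2$, are roughly isometric, by the distance estimates of Balogh and Bonk \cite{BB} and Gray's stability theorem. Nor is Theorem \ref{thm:main} a formal consequence of convexity, since it fails for unbounded convex domains without complex lines (Remark \ref{rem:unbounded}).

The passage from coarse to exact information is made by a general criterion, which holds for all quasi-isometries. For $p\in\cO$ the \emph{complex face} of $p$ is $F_p:=\cO\cap(p+W_p)$, where
\[
W_p:=\{v\in\CC^n\colon p+\zeta v\in\cO\text{ for all small }\zeta\in\CC\}.
\]
Given $f\colon\Omega\to M_1\times M_2$, we write $d_i(z,w)$ for the distance between the $M_i$-components of $f(z)$ and $f(w)$. We put $i':=3-i$, and let $U_i$ be the set of points of $\partial\Omega$ that are limits of $d_{i'}$-bounded sequences in $\Omega$. For the identity map of a product $\Omega_1\times\Omega_2$ we have $U_1=\partial\Omega_1\times\Omega_2$ and $U_2=\Omega_1\times\partial\Omega_2$.

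\begin{theorem}\label{thm:crit}
Let $\Omega\subset\CC^n$ be a bounded convex domain and $f\colon\Omega\to M_1\times M_2$ a quasi-isometry, where $M_1$ and $M_2$ are unbounded. Suppose that the following hold.
\begin{enumerate}[(A)]
\item For $i=1,2$, if $z_j\to c$ and $w_j\to p$ are sequences in $\Omega$ such that $d_i(z_j,w_j)$ is bounded and $(w_j)$ is $d_{i'}$-bounded, then $c\in F_p$.
\item If $p\in U_1$ and $q\in U_2$, then $(p+q)/2\in\Omega$.
\end{enumerate}
Then $\Omega$ is complex linearly equivalent to a product of two convex domains of positive dimension.
\end{theorem}

Theorem \ref{thm:crit} is proved in Section \ref{sec:faces}. A topological argument shows that $U_1$ and $U_2$ are filled by large complex faces, which forces their Gauss images to contain complex algebraic cones of complementary dimensions. Each cone misses the tangent spaces of the other, so both are linear. We use the Harvey--Shiffman theorem \cite{HS} on holomorphic chains, which Edigarian \cite{Ed} has applied, in a different way, to Kobayashi isometries. In Section \ref{sec:rough} we show that rough isometries satisfy (A) and (B), by analysing the tangent cones of $\Omega$.

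\section{The complex faces of coarse product domains}\label{sec:faces}
We normalise the Kobayashi pseudo-distance $k_D$ so that $k_\Delta(0,t)=\log\frac{1+t}{1-t}$. It is the length pseudo-distance of the Kobayashi--Royden metric, holomorphic maps do not increase it, and it converges along increasing unions of domains; see \cite{JP,Ko}. If $D$ is bounded and convex, then $(D,k_D)$ is proper, and any two points lie on an isometrically embedded copy of $\Delta$; see \cite{Lem} and \cite[Theorem 2.6.19]{Ab}. In particular, any two points lie on a bi-infinite geodesic.

We write $\ip{\cdot}{\cdot}$ for the Hermitian inner product and $\|\cdot\|$ for its norm. Let $D$ be a convex domain, possibly unbounded, with support function $h(\nu):=\sup_{z\in D}\re\ip z\nu$. When $h(\nu)<\infty$ we set
\[
u_\nu(z):=h(\nu)-\re\ip z\nu ,
\]
and we call $\nu$ a \emph{normal} at $p\in\overline D$ if $u_\nu(p)=0$. For $a\in\overline D$ and $v\in\CC^n$ let $|v|_a$ be the least $A\geq0$ such that
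\[
|\ip v\nu|\leq A\,u_\nu(a)\quad\text{whenever }h(\nu)<\infty,
\]
with $|v|_a=\infty$ if there is none. Equivalently, $1/|v|_a$ is the radius of the largest disc $\{|\zeta|<t\}$ on which $a+\zeta v\in\overline D$. The function $(a,v)\mapsto|v|_a$ is lower semicontinuous, and $|\cdot|_a$ is a seminorm for $a\in D$. The following estimates are standard.

\begin{lemma}\label{lem:basic}
Let $D$ be a convex domain and $a,b,a_j,b_j\in D$.
\begin{enumerate}[(i)]
\item $k_D(\sum_jt_ja_j,\sum_jt_jb_j)\leq\max_jk_D(a_j,b_j)$ for finitely many $t_j\geq0$ with sum $1$.
\item $\log(1+|b-a|_a)\leq k_D(a,b)\leq2\max\{|b-a|_a,|b-a|_b\}$.
\item $|v|_b\leq e^{k_D(a,b)}|v|_a$ for all $v\in\CC^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the product property, since taking a fixed convex combination is holomorphic. The function $h(\nu)-\ip{\cdot}{\nu}$, $\nu\neq0$, maps $D$ into the right half-plane. There the ball of radius $R$ about $\zeta$ lies in $\{\zeta'\colon|\zeta'-\zeta|\leq(e^R-1)\re\zeta,\ \re\zeta'\geq e^{-R}\re\zeta\}$. This gives (iii) and the first inequality in (ii). The Kobayashi--Royden length of $v$ at $z$ is at most $2|v|_z$, and integrating along $[a,b]$ gives the second.
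\end{proof}

From now on $\Omega$ is a bounded convex domain and $k:=k_\Omega$. Translates of products are products, so we assume $0\in\Omega$. For $p\in\cO$ the set $W_p=\{v\colon|v|_p<\infty\}$ is a complex subspace on which $|\cdot|_p$ is a norm, and $p$ lies in the relative interior of $F_p$. If $c\in F_p$, then
\begin{equation}\label{eq:face}
u_\nu(c)\leq(1+|c-p|_p)\,u_\nu(p)\quad\text{for all }\nu.
\end{equation}
So every normal at $p$ is a normal at $c$, and $F_c\subseteq F_p$. If $c$ is in the relative boundary of $F_p$, then $c-p\notin W_c$, and hence $\dim W_c<\dim W_p$.

We write $p\sim q$ if $F_p=F_q$, that is, if $|p-q|_p$ and $|p-q|_q$ are both finite. In that case Lemma \ref{lem:basic}(ii) gives
\begin{equation}\label{eq:parallel}
k\bigl((1-t)p+tz,(1-t)q+tz\bigr)\leq2\max\{|p-q|_p,|p-q|_q\}\quad(z\in\Omega,\ 0<t\leq1).
\end{equation}
Using the other inequality in Lemma \ref{lem:basic}(ii) and lower semicontinuity, we see that $p\sim q$ if and only if there are sequences $a_j\to p$ and $b_j\to q$ in $\Omega$ with $k(a_j,b_j)$ bounded.

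\subsection{The two sides of the boundary}
Let $f\colon\Omega\to M_1\times M_2$ be a quasi-isometry with $M_1$ and $M_2$ unbounded. After enlarging $C$ we may assume that $C\geq1$ and that there is a continuous map $m\colon\Omega\times\Omega\to\Omega$ with
\begin{equation}\label{eq:mix}
d_1(m(a,b),a)\leq C\quad\text{and}\quad d_2(m(a,b),b)\leq C.
\end{equation}
Indeed, a possibly discontinuous such map $m_0$ exists because $f$ is coarsely onto. Let $(\chi_j)$ be a locally finite partition of unity on $\Omega\times\Omega$, with $\chi_j$ supported in the unit ball about $(a_j,b_j)$. By Lemma \ref{lem:basic}(i), $m:=\sum_j\chi_jm_0(a_j,b_j)$ is at bounded distance from $m_0$.

Put $P_1(z):=m(z,0)$ and $P_2(z):=m(0,z)$. If $d_i(0,z_j)\to\infty$, then every limit point of $(P_iz_j)$ lies in $U_i$, so $U_i\neq\emptyset$. If $(z_j)$ is $d_{i'}$-bounded, then $k(z_j,P_iz_j)$ is bounded. So each point of $U_i$ is equivalent under $\sim$ to a point of the compact set $\partial\Omega\cap\overline{P_i(\Omega)}\subseteq U_i$. It follows that
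\[
N_i:=\{\nu\colon\nu\text{ is a normal at some point of }U_i\}
\]
is a closed cone, and that each $\nu\in N_i$ is a normal at a point of $\overline{P_i(\Omega)}$. Define
\[
\delta_i(z):=\min\{u_\nu(z)\colon\nu\in N_i,\ \|\nu\|=1\}\quad\text{for }z\in\cO.
\]
This function is $1$-Lipschitz for the Euclidean norm.

\begin{lemma}\label{lem:corner}
Assume (A). If $p\in U_1$ and $q\in U_2$, then $F_p\cap F_q\neq\emptyset$, and the points $(1-t)p+tq$, $0<t<1$, are all equivalent under $\sim$.
\end{lemma}
\begin{proof}
Take a $d_2$-bounded sequence $a_j\to p$ and a $d_1$-bounded sequence $b_j\to q$. By (A), any limit point $c$ of $m(a_j,b_j)$ lies in $F_p\cap F_q$. Hence $p-q=(c-q)-(c-p)\in W_p+W_q$, and this space lies in $W_z$ for every $z=(1-t)p+tq$ with $0<t<1$.
\end{proof}

For the next two lemmas and Proposition \ref{prop:cone} we assume both (A) and (B). Note that (B) gives $N_1\cap N_2=\{0\}$.

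\begin{lemma}\label{lem:delta}
For a sequence $(z_j)$ in $\Omega$ we have $d_i(0,z_j)\to\infty$ if and only if $\delta_i(z_j)\to0$. In particular, $U_{i'}=\{p\in\partial\Omega\colon\delta_i(p)>0\}$ is open in $\partial\Omega$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $z_j\to c$, that $P_iz_j\to p$, and that $d_i(0,z_j)$ is either bounded or tends to infinity. In the second case $p\in U_i$ and $c\in F_p$ by (A), so $\delta_i(c)=0$ by \eqref{eq:face}. In the first case $c\in\Omega\cup U_{i'}$, so $\delta_i(c)>0$ because $N_1\cap N_2=\{0\}$.
\end{proof}

Set $n_i:=\min\{\dim_\CC W_q\colon q\in U_{i'}\}$. If $q\in U_{i'}$, then $\delta_i(q)>0$, whereas $\delta_i$ vanishes somewhere on $F_q$ by Lemma \ref{lem:corner}. Thus $n_i\geq1$.

\begin{lemma}\label{lem:dim}
We have $n_1+n_2\geq n$.
\end{lemma}
\begin{proof}
Choose $q\in U_2$ and $p\in U_1$ with $\dim W_q=n_1$ and $\dim W_p=n_2$. Take a $d_1$-bounded sequence $q_j\to q$ and a $d_2$-bounded sequence $p_j\to p$, and put $\alpha_j(z):=m(z,q_j)$ and $\beta_j(z):=m(p_j,z)$. By \eqref{eq:mix} there is $C'$ such that $k(z,m(\alpha_jz,\beta_jz))\leq C'$ for all $z$ and $j$.

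By Lemma \ref{lem:delta} there is $\eta>0$ such that $\delta_i(a)<2\eta$ implies $d_i(0,a)>C$. Hence
\begin{equation}\label{eq:nonzero}
m(a,b)\neq0\quad\text{if }\delta_1(a)<2\eta\text{ or }\delta_2(b)<2\eta.
\end{equation}
Let $\Sigma:=t\,\partial\Omega$ with $t<1$ close to $1$. On $\Sigma$ the function $\max_id_i(0,\cdot)$ is large. So, by Lemma \ref{lem:delta} again, we can fix $t$ such that for all $z\in\Sigma$ and all $j$,
\[
k(0,z)>C'\quad\text{and}\quad\min\{\delta_1(\alpha_jz),\delta_2(\beta_jz)\}<\eta.
\]
As Kobayashi balls are convex, the inclusion $\Sigma\to\Omega\setminus\{0\}$ is homotopic along straight lines to $m(\alpha_j,\beta_j)$.

The distances $k(\alpha_jz,q_j)$ are bounded uniformly in $j$ and $z\in\Sigma$, so the sets $\alpha_j(\Sigma)$ accumulate only on $F_q$. Let $\alpha$ be $\alpha_j$ followed by the nearest point projection onto $F_q$ and multiplication by $s<1$. For $j$ large and $s$ close to $1$ we have $\|\alpha-\alpha_j\|<\eta$ on $\Sigma$, and $\alpha$ takes values in $\Omega\cap(sq+W_q)$. In the same way we approximate $\beta_j$ by a map $\beta\colon\Sigma\to\Omega\cap(sp+W_p)$. By \eqref{eq:nonzero} the straight-line homotopies from $\alpha_j$ to $\alpha$ and from $\beta_j$ to $\beta$ induce a homotopy in $\Omega\setminus\{0\}$ from $m(\alpha_j,\beta_j)$ to $m(\alpha,\beta)$.

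Thus the generator $[\Sigma]$ of $H_{2n-1}(\Omega\setminus\{0\})$ comes from the homology of
\[
\{(a,b)\in(\Omega\cap(sq+W_q))\times(\Omega\cap(sp+W_p))\colon m(a,b)\neq0\}.
\]
This is a manifold of real dimension $2(n_1+n_2)$, so $2(n_1+n_2)\geq2n-1$.
\end{proof}

\subsection{The cones of normals}
We use the following theorem of Harvey and Shiffman \cite[Theorem 2.1]{HS}: \emph{a closed, locally rectifiable current of bidimension $(l,l)$ in $\CC^n$, whose support has zero $(2l+1)$-dimensional Hausdorff measure, is a holomorphic $l$-chain.} In particular, the support of such a current is empty or an analytic set of pure dimension $l$. For Lipschitz push-forwards and the area formula we refer to \cite{Fe}.

\begin{proposition}\label{prop:cone}
For $i=1,2$ there are an irreducible complex algebraic cone $Z_i\subseteq N_i$ of dimension $n_i$ and a compact set $Q_i\subseteq U_i$ with the following property. At a dense set of regular points of $Z_i$, the tangent space equals $W_p^\perp$ for some $p\in Q_i$.
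\end{proposition}
\begin{proof}
Let $i=1$. Let $\Pi\colon\CC^n\to\cO$ be the nearest point projection and $G(w):=w-\Pi(w)$. Both maps are $1$-Lipschitz, and $G(w)$ is a normal at $\Pi(w)$. Choose $q\in U_2$ such that $V:=W_q$ has dimension $n_1$, and let $S_V$ be the unit sphere of $V$. We first construct a smooth map $s\colon S_V\to\CC^n$ with
\begin{equation}\label{eq:sphere}
\Pi(s(\omega))\in U_1\quad\text{and}\quad\re\ip{\omega}{G(s(\omega))}>0\quad\text{for all }\omega\in S_V.
\end{equation}

Let $b(\omega)$ be the point where the ray $q+\RR_+\omega$ leaves $F_q$. It depends continuously on $\omega$. Since $\dim W_{b(\omega)}<n_1$, it does not lie in $U_2$, so $\delta_1(b(\omega))=0$. By Lemma \ref{lem:delta}, $d_1(0,(1-t)b(\omega))\to\infty$ uniformly in $\omega$ as $t\to0$. So for each small $\eps>0$ we can choose $t\in(0,\eps)$ such that
\[
a_\eps(\omega):=P_1((1-t)b(\omega))\quad\text{satisfies}\quad s_\eps(\omega):=(1+\eps)a_\eps(\omega)\notin\cO\quad\text{for all }\omega.
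\]
We claim that $s_\eps$ satisfies \eqref{eq:sphere} when $\eps$ is small. Take any sequences $\eps_j\to0$ and $\omega_j\to\omega$, and put $w_j:=s_{\eps_j}(\omega_j)$. After passing to a subsequence, $a_{\eps_j}(\omega_j)\to p\in U_1$ and $G(w_j)/\|G(w_j)\|\to\nu$. Then $\Pi(w_j)\to p$, so $\Pi(w_j)\in U_1$ for large $j$, and $\nu$ is a normal at $p$. By (A) we have $b(\omega)\in F_p$, and therefore
\[
\re\ip{b(\omega)-q}{\nu}=u_\nu(q)\geq\delta_1(q)>0.
\]
So \eqref{eq:sphere} holds for $s_{\eps_j}$ at $\omega_j$ when $j$ is large, which proves the claim. The conditions \eqref{eq:sphere} are open, so we can take for $s$ a smooth approximation of $s_\eps$. Put $Q_1:=\Pi(s(S_V))$.

Define $g\colon V\to N_1$ by $g(t\omega):=tG(s(\omega))$ for $t\geq0$. This map is Lipschitz, and $\re\ip v{g(v)}\geq c\|v\|^2$ for some $c>0$. So $g$ is proper, and $S:=g_*[V]$ is a closed, locally rectifiable current of dimension $2n_1$ supported in $g(V)$. The composite of $g$ with the orthogonal projection onto $V$ is properly homotopic to the identity. Hence $S$ projects to $[V]$, and $S\neq0$.

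Next we examine the derivative of $g$. Let $w=s(\omega)$, $p=\Pi(w)$ and $\nu=G(w)$, and let $p'=\Pi(w')$ and $\nu'=G(w')$ for another point $w'$. If $|v|_p\leq1$, then $\ip v\nu=0$ and
\[
|\ip v{\nu'-\nu}|\leq u_{\nu'}(p)=\re\ip{p'-p}{\nu'}\leq\re\ip{p'-p}{\nu'-\nu}\leq\|w'-w\|^2.
\]
Consequently, at each point $t\omega\neq0$ where $g$ is differentiable,
\begin{equation}\label{eq:dg}
dg(V)\subseteq W_p^\perp,\qquad\text{where }p=\Pi(s(\omega))\in Q_1.
\end{equation}
By Lemma \ref{lem:dim}, $W_p^\perp$ is a complex subspace of dimension at most $n-n_2\leq n_1$. So every $2n_1$-form of pure bidegree other than $(n_1,n_1)$ pulls back to zero almost everywhere. Thus $S$ has bidimension $(n_1,n_1)$.

By the Harvey--Shiffman theorem, the support of $S$ is an analytic set of pure dimension $n_1$. It is invariant under positive dilations. By the identity theorem it is a complex cone, and by Chow's theorem it is algebraic. Let $Z_1$ be one of its irreducible components.

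Since $Z_1\subseteq g(V)$, the area formula shows that almost every regular point of $Z_1$ has the form $g(v)$, where $v\neq0$ is a density point of $g^{-1}(Z_1)$ at which $dg$ exists and is injective. There the tangent space of $Z_1$ is $dg(V)$, and equality holds in \eqref{eq:dg} by comparing dimensions.
\end{proof}

We can now prove the splitting criterion.

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $p\in Q_1$, and let $\mu\in N_2$ be a unit normal at $q\in U_2$. By Lemma \ref{lem:corner} there is $c\in F_p\cap F_q$. Then $c-p\in W_p$ and $u_\mu(c)=0$, so
\[
\re\ip{c-p}{\mu}=u_\mu(p)\geq\min_{Q_1}\delta_2>0.
\]
As $\Omega$ is bounded, the distance from $\mu$ to $W_p^\perp$ is bounded below, independently of $p$ and $\mu$.

Let $\widehat Z_1$ be the closure of the union of the tangent spaces of $Z_1$ at its regular points. It is the closure of the image of an irreducible variety, namely the tangent bundle of the regular locus, so it is an irreducible algebraic cone. By Proposition \ref{prop:cone} and the previous paragraph, $\widehat Z_1\cap Z_2=\{0\}$. The projective dimension theorem gives $\dim\widehat Z_1\leq n-n_2\leq n_1$. But $\widehat Z_1$ contains an $n_1$-dimensional linear space, so it equals that space. As $Z_1$ is a cone, $Z_1\subseteq\widehat Z_1$. Hence $Z_1$ is a linear subspace, and likewise $Z_2$. Since $Z_1\cap Z_2=\{0\}$ and $n_1+n_2\geq n$, we get $\CC^n=Z_1\oplus Z_2$.

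By Lemma \ref{lem:corner}, any $\nu\in Z_1$ and $\mu\in Z_2$ are normals at a common point, so
\[
h(\nu+\mu)=h(\nu)+h(\mu).
\]
Let $\pi_i$ be the orthogonal projection onto $Z_i$. Then $T:=(\pi_1,\pi_2)\colon\CC^n\to Z_1\times Z_2$ is a complex linear isomorphism. The last identity says that $T(\Omega)$ and $\pi_1(\Omega)\times\pi_2(\Omega)$ have the same support function, so they are equal.
\end{proof}

Here is a first situation in which the criterion applies.

\begin{corollary}\label{cor:qi}
Let $\Omega$, $D_1$, $D_2$ be bounded convex domains of positive dimension. If a quasi-isometry $f\colon\Omega\to D_1\times D_2$ extends to a homeomorphism of the closures, then $\Omega$ is not irreducible.
\end{corollary}
\begin{proof}
By the description of $\sim$ in terms of sequences, $f$ and $f^{-1}$ preserve $\sim$. We check (A) for $i=1$. Here $f(c)=(\xi,\eta)$ and $f(p)=(\xi',y')$, with $\xi\sim\xi'$ and $y'\in D_2$. So $f^{-1}(\xi,y)\in F_p$ for all $y\in D_2$, and letting $y\to\eta$ gives $c\in F_p$.

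If (B) fails, then by Lemma \ref{lem:corner} the points $f((1-t)p+tq)$, $0<t<1$, lie in a single equivalence class in the boundary. So $f([p,q])$ lies in $\partial D_1\times\overline{D_2}$ or in $\overline{D_1}\times\partial D_2$. This is impossible, as $f(p)\in\partial D_1\times D_2$ and $f(q)\in D_1\times\partial D_2$.
\end{proof}

\section{Rough product domains in $\CC^n$}\label{sec:rough}
Now let $f\colon\Omega\to M_1\times M_2$ be a rough isometry, so that
\[
|k-\max\{d_1,d_2\}|\leq C.
\]
We keep the maps $m$, $P_1$ and $P_2$, but we no longer assume (A) and (B). All statements about $d_2$ below hold equally for $d_1$. We begin by showing that the balls of $d_2$ are almost convex.

\begin{lemma}\label{lem:convex}
If $w\in\Omega$ and $z$ is a convex combination of $z_1,\dots,z_l\in\Omega$, then $d_2(w,z)\leq\max_jd_2(w,z_j)+9C$.
\end{lemma}
\begin{proof}
Put $D:=d_2(w,z)$, $\rho:=\max_jd_2(w,z_j)$ and $R:=\max_jd_1(w,z_j)$. We may assume $D>5C$. The point $z':=m(w,z)$ satisfies $k(w,z')\geq D-2C$. Extending a geodesic from $z'$ through $w$, we find $c\in\Omega$ with $k(c,w)=R$ and $k(c,z')\geq R+D-2C$. As $d_1(c,z')\leq R+2C$, we must have $d_2(c,z')\geq R+D-3C$. So $c':=m(w,c)$ satisfies $d_2(c',z)\geq R+D-5C$.

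On the other hand, $k(c',z_j)\leq R+\rho+3C$ for all $j$. By Lemma \ref{lem:basic}(i) the same bound holds for $k(c',z)$, so $d_2(c',z)\leq R+\rho+4C$.
\end{proof}

We call $H(w):=\{z\in\Omega\colon d_2(w,z)\leq3C\}$ the \emph{leaf} through $w$. Closures of leaves are taken in $\CC^n$. Lemma \ref{lem:convex} and the continuity of $k$ give
\begin{equation}\label{eq:leaf}
d_2(w,z)\leq13C\quad\text{for all }z\in\Omega\cap\conv\overline{H(w)}.
\end{equation}
We also note that every $d_2$-bounded sequence $(z_j)$ has a subsequence lying in a single leaf. Indeed, $(P_2z_j)$ is $k$-bounded, and we can take the leaf through one of its limit points.

The main step is to show that the leaves do not collapse onto each other at the boundary. It rests on an inequality for cones.

\begin{lemma}\label{lem:absorb}
Let $\Gamma$ be an open convex cone with vertex $0$, and $K:=k_\Gamma$. For $a,b\in\Gamma$ and $0<\lambda\leq1$,
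\[
K(a,a+b)\leq\max\{K(\lambda a,b)+\log\lambda,\,0\}+2|a|_a+3.
\]
\end{lemma}
\begin{proof}
As $K$ is a length pseudo-distance, there is $w\in\Gamma$ with $K(\lambda a,w)\leq-\log\lambda$ and $K(w,b)\leq\max\{K(\lambda a,b)+\log\lambda,0\}+1$. By Lemma \ref{lem:basic}(ii),
\[
|w-\lambda a|_a=\lambda|w-\lambda a|_{\lambda a}\leq1.
\]
So $|w|_{a+w}\leq|w|_a\leq|a|_a+1$, and $K(a,a+w)\leq2|a|_a+2$. Translation by $a$ maps $\Gamma$ into itself, so $K(a+w,a+b)\leq K(w,b)$. Adding these bounds gives the result.
\end{proof}

\begin{proposition}\label{prop:collapse}
For each $p\in\cO$ the set $\{w\in\Omega\colon p\in\overline{H(w)}\}$ is $d_2$-bounded.
\end{proposition}
\begin{proof}
For $p\in\Omega$ this follows from \eqref{eq:leaf}. Let $p\in\partial\Omega$, and for this proof only move the origin to $p$. Let $a$ and $w$ be points of the set in question. We regard $a$ as fixed and bound $D:=d_2(a,w)$. The terms $O(1)$ may depend on $\Omega$, $C$, $p$ and $a$, but on nothing else.

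Let $\Gamma:=\bigcup_{\eps>0}\eps^{-1}\Omega$ be the tangent cone at $p$ and $K:=k_\Gamma$. Then $K$ is invariant under positive dilations, $K\leq k$ on $\Omega$, and
\begin{equation}\label{eq:K}
K(x,y)=\lim_{\eps\to0}k(\eps x,\eps y)\geq\limsup_{\eps\to0}d_2(\eps x,\eps y)-C.
\end{equation}
Let $A:=|a|_a$, computed in $\Omega$. Then $A\geq1$ because $0\in\partial\Omega$, and $|a|_a\leq A$ in $\Gamma$. For $j\geq0$ put
\[
a_j:=2^{-j}a,\qquad b_j:=m(a_j,w),\qquad c_j:=(a_j+b_j)/2.
\]
Since $|a|_{ta}\leq A/t$ for $0<t\leq1$, we have $k(a_{j+1},a_j)\leq2A$. By \eqref{eq:leaf}, $d_2(a,ta)=O(1)$. By Lemma \ref{lem:convex}, $d_1(a_j,c_j)=O(1)$ and $D_j:=d_2(a,c_j)\leq D+O(1)$. Estimating $d_1$ and $d_2$ separately, we get for all $j,l\geq0$,
\begin{equation}\label{eq:flat}
\begin{gathered}
k(a_{j+l},c_j)\leq\max\{2Al,D_j\}+O(1),\\
k(b_{j+l},a_j)\leq\max\{2Al,D\}+O(1),\qquad k(b_{j+1},b_j)=O(1).
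\end{gathered}
\end{equation}

\emph{Step 1: $\limsup_jD_j=O(1)$.} Take a subsequence along which $D_j$ tends to its upper limit, all $c_j$ lie in one leaf $H(w')$, and $b_j\to b$. As $k(a_j,b_j)$ is bounded, $b\in F_0$. Then $c:=b/2$ lies in $F_0\cap\overline{H(w')}$, and $|c|_c\leq2|c|_0$. Moreover $|c|_0=O(1)$, because the norm $|\cdot|_0$ is bounded on the compact set $F_0$. By \eqref{eq:parallel}, $\eps c_j$ is within distance $O(1)$ of $(1-\eps)c+\eps c_j$, so \eqref{eq:leaf} gives $d_2(\eps c_j,c_j)=O(1)$. By \eqref{eq:K},
\[
K(a_j,c_j)\geq D_j-O(1)
\]
along the subsequence.

In $\Gamma$ we have $|a_j|_{a_j+c_j}\leq|a_j|_{c_j}\leq2|a_j|_{a_j}\leq2A$, so $K(c_j,a_j+c_j)\leq4A$. Apply Lemma \ref{lem:absorb} with $\lambda=2^{-l}$, where $l:=\lfloor D_j/(2A)\rfloor$. By \eqref{eq:flat},
\[
K(a_j,c_j)\leq K(a_j,a_j+c_j)+4A\leq D_j-l\log2+O(1).
\]
Comparing the two bounds gives $l=O(1)$, and hence $D_j=O(1)$ along the subsequence.

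\emph{Step 2: $D=O(1)$.} By Step 1 there is $j_0$ such that $k(a_j,c_j)=O(1)$ for $j\geq j_0$. Put $l:=\lfloor D/(2A)\rfloor$ and $B_j:=2^jb_j\in\Gamma$. By \eqref{eq:flat} and dilation invariance, for $j\geq j_0$,
\[
\begin{gathered}
K(a,(a+B_j)/2)=O(1),\qquad K(B_j,B_{j+1}/2)=O(1),\\
K(2^{-l}B_{j+l},a)\leq D+O(1),\qquad K(B_j,a)\leq D+O(1).
\end{gathered}
\]
Consider the averages $E_i:=N^{-1}\sum_{j=j_0}^{j_0+N-1}B_{j+i}$. By the last estimate and Lemma \ref{lem:basic}, the numbers $|B_j-a|_a$ and $K(E_i,a)$ are bounded in terms of $D$. So for fixed $i$ we have $|E_i-E_0|_a\to0$ as $N\to\infty$, and hence $K(E_i,E_0)\to0$. Fix $N$ such that $K(E_i,E_0)\leq1$ for $i=1$ and $i=l$, and put $B:=E_0$. Averaging the first three estimates by Lemma \ref{lem:basic}(i) gives
\[
K(a,(a+B)/2)=O(1),\qquad K(B,B/2)=O(1),\qquad K(2^{-l}B,a)\leq D+O(1).
\]
The second of these implies that $|B|_B=O(1)$, and that
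\[
K((a+B)/2,a+B)\leq\max\{K(a,2a),K(B,2B)\}=O(1).
\]
Lemma \ref{lem:absorb} now yields
\[
K(B,a)\leq K(B,B+a)+O(1)\leq D-l\log2+O(1).
\]
For small $\eps$ the point $\eps B$ is a convex combination of $0$ and the points $b_j$, all of which lie in $\overline{H(w)}$. So $K(B,a)\geq D-O(1)$ by \eqref{eq:leaf} and \eqref{eq:K}. Thus $l=O(1)$, and $D=O(1)$.
\end{proof}

\begin{proposition}\label{prop:AB}
We have
\begin{equation}\label{eq:order}
\sup_{z\in\Omega}|z-P_iz|_{P_iz}<\infty\quad\text{for }i=1,2,
\end{equation}
and $f$ satisfies (A) and (B).
\end{proposition}
\begin{proof}
Suppose that $|z_j-w_j|_{w_j}\to\infty$, where $w_j:=P_1z_j$. We may assume $w_j\to p\in\cO$. Fix $R>0$. Since $k(z_j,w_j)\to\infty$, for large $j$ there is a point $z_j'=w_j+t_j(z_j-w_j)$ with $0<t_j<1$ and $k(w_j,z'_j)=R$. Lemma \ref{lem:basic}(ii) gives $t_j|z_j-w_j|_{w_j}\leq e^R$, so $t_j\to0$ and $z_j'\to p$. By Lemma \ref{lem:convex}, $d_1(w_j,z_j')\leq10C$. So if $R>11C$, then $|d_2(0,z'_j)-R|\leq2C$. A subsequence of $(z_j')$ lies in one leaf $H(w)$, and then $p\in\overline{H(w)}$ and $d_2(0,w)\geq R-5C$. As $R$ is arbitrary, this contradicts Proposition \ref{prop:collapse}. This proves \eqref{eq:order}.

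In the situation of (A), $k(w_j,P_iz_j)$ is bounded. By \eqref{eq:order} and Lemma \ref{lem:basic}, so is $|z_j-w_j|_{w_j}$. Hence $|c-p|_p<\infty$, that is, $c\in F_p$.

To prove (B), let $p\in U_1$ and $q\in U_2$. We claim that $(1-t)p+t\Omega$ is $d_2$-bounded for some $t\in(0,1)$. There is $a\in\Omega$ with $p\in\overline{H(a)}$, and $d_2(a,(1-t)p+ta)\leq13C$ by \eqref{eq:leaf}. Suppose the claim fails, and let $R>13C$. By connectedness, each set $(1-t)p+t\Omega$ contains a point $z_t$ with $R\leq d_2(a,z_t)\leq R+2C$. As $z_t\to p$ when $t\to0$, we reach the same contradiction as before. In the same way $(1-t)q+t\Omega$ is $d_1$-bounded for some $t$. These sets shrink as $t$ decreases, so one value of $t$ serves for both.

Let $p':=p+\frac t2(q-p)$ and $q':=q+\frac t2(p-q)$. For small $s>0$ we have $(1-s)p'\in(1-t)p+t\Omega$ and $(1-s)q'\in(1-t)q+t\Omega$. By Lemma \ref{lem:corner}, $p'\sim q'$, so these two points stay a bounded distance apart as $s\to0$. Hence $(1-s)p'$ stays bounded for both $d_1$ and $d_2$. Since $k$ is proper, $p'\in\Omega$, and so $(p+q)/2\in\Omega$.
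\end{proof}

By Theorem \ref{thm:crit}, $\Omega$ is a product. To compare this product with the given one we need one more lemma, which uses affine rescaling in the manner of Frankel \cite{Fr}.

\begin{lemma}\label{lem:tame}
Suppose that $\Theta\colon\Omega\to\Omega$ and $A>0$ satisfy $k(\Theta z,\Theta w)\leq k(z,w)+A$ and $|\Theta z-z|_z\leq A$ for all $z,w\in\Omega$. Then $\sup_zk(z,\Theta z)<\infty$.
\end{lemma}
\begin{proof}
Suppose that $k(z_j,w_j)\to\infty$, where $w_j:=\Theta z_j$. By Lemma \ref{lem:basic}(ii), $|z_j-w_j|_{w_j}\to\infty$. So there are $\nu_j$ with $u_{\nu_j}(w_j)\to0$ such that $\ell_j(z):=\ip{z-w_j}{\nu_j}$ satisfies $|\ell_j(z_j)|=1$. Then $u_{\nu_j}(z_j)\leq2$ for large $j$, and
\begin{equation}\label{eq:ell}
|\ell_j(\Theta z)|\leq e^{k(z,z_j)+A}u_{\nu_j}(w_j)\quad\text{for all }z\in\Omega.
\end{equation}
For each $j$ choose complex affine coordinates in which $z_j=0$ and $\|v\|/n\leq|v|_{z_j}\leq\|v\|$. Write $\Omega^j$ and $\Theta^j$ for $\Omega$ and $\Theta$ in these coordinates. Along a subsequence, $\Omega^j$ converges in the local Hausdorff sense to a convex domain $D\ni0$ without complex lines, and $\ell_j$ converges to a complex affine function $\ell$ with $|\ell(0)|=1$.

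Let $z\in D$. Then $z\in\Omega^j$ for large $j$, and $k_{\Omega^j}(0,z)$ is bounded. By Lemma \ref{lem:basic}(iii) the vectors $\Theta^jz-z$ are bounded. By \eqref{eq:ell}, any limit point $v$ of these vectors satisfies
\begin{equation}\label{eq:v}
\ell(z+v)=0\quad\text{and}\quad z+\zeta v\in\overline D\ \text{ for }|\zeta|\leq1/A.
\end{equation}

Among the points $x\in\overline D$ with $\ell(x)\neq0$ choose one for which $W_x$, defined with respect to $D$, has least dimension. If $W_x\neq\{0\}$, take a complex line through $x$ in $x+W_x$. It meets $\overline D$ in a proper convex subset with interior, which has infinitely many relative boundary points. All of them have smaller faces, and $\ell$ vanishes at no more than one. This contradicts minimality, so $W_x=\{0\}$. Now let $z\to x$ in \eqref{eq:v}. As $\ell(x)\neq0$, the vectors $v$ stay away from $0$. In the limit we obtain a non-trivial disc in $\overline D$ centred at $x$, a contradiction.
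\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By induction it suffices to treat $r=2$. By Proposition \ref{prop:AB} the results of Section \ref{sec:faces} apply. We use $T=(\pi_1,\pi_2)$ to identify $\Omega$ with $\Omega_1\times\Omega_2$, where $\Omega_i:=\pi_i(\Omega)$, and we write $k_i:=k_{\Omega_i}$. Put $\psi_i:=\pi_i\circ P_i$.

By Lemma \ref{lem:delta}, $\delta_{i'}$ has a positive lower bound on $P_i(\Omega)$. Since $Z_{i'}\subseteq N_{i'}$, the set $\pi_{i'}(P_i(\Omega))$ is relatively compact in $\Omega_{i'}$. The product property gives
\begin{equation}\label{eq:psi}
d_i(z,w)=k(P_iz,P_iw)+O(1)=k_i(\psi_iz,\psi_iw)+O(1).
\end{equation}
Each $\nu\in Z_i$ is a normal at a point of $\overline{P_i(\Omega)}$. So the convex set $\pi_i(\conv P_i(\Omega))$ is dense in $\Omega_i$, and hence equal to it. By Lemma \ref{lem:convex}, $k(z,P_iz)$ is bounded on $\conv P_i(\Omega)$. Thus $\psi_i\colon\Omega\to\Omega_i$ is coarsely onto. Together with \eqref{eq:mix} and \eqref{eq:psi}, this shows that $\Psi:=(\psi_1,\psi_2)$ is a rough isometry of $\Omega$.

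On a product, $|v|_z$ is the maximum of the corresponding quantities for the factors. So $|z-\Psi z|_{\Psi z}$ is bounded, by \eqref{eq:order}. Let $\Theta$ be a rough inverse of $\Psi$. Then $|\Theta z-\Psi\Theta z|_{\Psi\Theta z}$ and $k(z,\Psi\Theta z)$ are bounded, and by Lemma \ref{lem:basic} so is $|\Theta z-z|_z$. By Lemma \ref{lem:tame}, $\Theta$ is at bounded distance from the identity, and therefore so is $\Psi$. Now \eqref{eq:psi} reads
\[
d_i(z,w)=k_i(\pi_iz,\pi_iw)+O(1).
\]
We can thus take for $f_1(z_1)$ the first component of $f(z_1,0)$, and for $f_2(z_2)$ the second component of $f(0,z_2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), Theorem \ref{thm:main} gives a second linear decomposition $\prod_j\Omega_j''$ of $\Omega:=\prod_i\Omega_i$, for which $f$ is at bounded distance from a product of rough isometries $\Omega''_j\to\Omega'_j$. Each $\Omega_j''$ is irreducible, since otherwise the theorem would split $\Omega'_j$.

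It remains to see that the two decompositions agree. They induce dual decompositions $\CC^n=\bigoplus_iV_i=\bigoplus_jV''_j$ of the space of normals. At a boundary point with a unique supporting hyperplane, the normal lies in some $V_i\cap V_j''$. The half-spaces at such points cut out $\cO$. So these normals span $\CC^n$, and $\Omega$ splits according to $\CC^n=\bigoplus_{i,j}(V_i\cap V''_j)$. By irreducibility, the $V_i$ and the $V_j''$ coincide up to order.

For (ii), Theorem \ref{thm:main} with $r=n$ makes the domain a product of bounded convex planar domains, and the Riemann mapping theorem applies. The converse is the product property.
\end{proof}

\begin{remark}\label{rem:unbounded}
Boundedness cannot be replaced by the absence of complex lines in Theorem \ref{thm:main}. Let $D:=\{u\in\CC\colon|u-i|<1/2\}$ and $\Omega:=\{(w,z,u)\in\CC^2\times D\colon\varrho>0\}$, where
\[
\varrho:=\im w-\frac{(\im z)^2}{\im u}=\min_{b\in\RR}\im(w-2bz+b^2u).
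\]
This is a convex subdomain of the Siegel half-space $\{\im u>0,\ \varrho>0\}$. Its normals along the smooth hypersurface $\varrho=0$ are multiples of the vectors $(1,-2b,b^2)$, $b\in\RR$. These do not lie in a union of two proper subspaces, so $\Omega$ is not linearly a product. It is, however, roughly isometric to one.

To see this, let $\mathcal G$ be the group of automorphisms
\[
(w,z,u)\mapsto(r^2w+2rbz+b^2u+c,\ rz+a+bu,\ u)\qquad(r>0,\ a,b,c\in\RR).
\]
Each element is uniquely $\gamma\sigma_r$, where $\gamma$ has $r=1$ and $\sigma_r$ has $a=b=c=0$. Put $\Phi((w,\alpha,\beta),u):=(w+\beta^2u,\alpha+\beta u,u)$, and let $\mathcal B\subset\CC^3$ be the convex domain of those $x$ with $\varrho(\Phi(x,u))>0$ for all $u\in\overline D$. The group acts on $\mathcal B$ by $(w,\alpha,\beta)\mapsto(r^2w+2rb\alpha+c,r\alpha+a,r\beta+b)$, and $\Phi$ is equivariant. Identify $\mathcal G$ with the orbit of $(i,0,0)$. Then $\Phi\colon\mathcal G\times D\to\Omega$ is a bijection, under which $k_D\leq k_\Omega\leq\max\{k_{\mathcal B},k_D\}$. It remains to show that $k_{\mathcal B}\leq k_\Omega+O(1)$.

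Let $\Phi(\gamma_t\sigma_{r_t},u_t)$, $0\leq t\leq\tau$, be a unit speed path in $\Omega$. Comparison with the Siegel half-space shows that $\gamma_t\sigma_{r_t}$ has uniformly bounded speed for a left-invariant Riemannian metric on $\mathcal G$. Define $R$ by $4\log R=\tau+2\log(r_0r_\tau)$. As $\log\varrho=2\log r$ is $1$-Lipschitz on $\Omega$, we have $r_t/R\leq e^{-|t-t_*|/2}$ for some $t_*$. The path $\gamma_t\sigma_R$ has speed $O(r_t/R)$, and hence bounded length. Also $k_{\mathcal B}(\sigma_r,\sigma_R)\leq2|\log(R/r)|$, because $\mathcal B$ contains the half-plane $\{(w,0,0)\colon\im w>0\}$. So the $k_{\mathcal B}$-distance between the endpoints is at most $2\log(R/r_0)+2\log(R/r_\tau)+O(1)=\tau+O(1)$.
\end{remark}

We do not know whether Theorem \ref{thm:main} holds for arbitrary quasi-isometries. Theorem \ref{thm:crit} reduces the existence of the linear splitting to conditions (A) and (B), and Corollary \ref{cor:qi} verifies these for maps to products of convex domains that extend homeomorphically to the boundary. Our proofs of Lemma \ref{lem:convex} and Proposition \ref{prop:collapse}, on the other hand, need the multiplicative constant to be $1$.

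\begin{thebibliography}{99}\small
\bibitem{Ab} M. Abate, \emph{Iteration theory of holomorphic maps on taut manifolds}, Mediterranean Press, Rende, 1989.
\bibitem{BB} Z. M. Balogh and M. Bonk, Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains, \emph{Comment. Math. Helv.} 75 (2000), 504--533.
\bibitem{Ed} A. Edigarian, Isometries in the symmetrized bidisc, II, arXiv:2608.08461.
\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{FL} T. Foertsch and A. Lytchak, The de Rham decomposition theorem for metric spaces, \emph{Geom. Funct. Anal.} 18 (2008), 120--143.
\bibitem{Fr} S. Frankel, Complex geometry of convex domains that cover varieties, \emph{Acta Math.} 163 (1989), 109--149.
\bibitem{HS} R. Harvey and B. Shiffman, A characterization of holomorphic chains, \emph{Ann. of Math.} 99 (1974), 553--587.
\bibitem{JP} M. Jarnicki and P. Pflug, \emph{Invariant distances and metrics in complex analysis}, 2nd ed., de Gruyter, 2013.
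\bibitem{KKL} M. Kapovich, B. Kleiner and B. Leeb, Quasi-isometries and the de Rham decomposition, \emph{Topology} 37 (1998), 1193--1211.
\bibitem{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.
\bibitem{Le} B. Lemmens, A metric version of Poincar\'e's theorem concerning biholomorphic inequivalence of domains, arXiv:2002.11154.
\bibitem{LW} B. Lemmens and C. Walsh, Carath\'eodory distance-preserving maps between bounded symmetric domains, arXiv:2507.08639.
\bibitem{Lem} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, \emph{Bull. Soc. Math. France} 109 (1981), 427--474.
\bibitem{LR} T. Liu and G. Ren, Decomposition theorem of normalized biholomorphic convex mappings, \emph{J. Reine Angew. Math.} 496 (1998), 1--13.
\bibitem{Ma} W. Malone, Isometries of products of path-connected locally uniquely geodesic metric spaces with the sup metric are reducible, arXiv:0912.3471.
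\bibitem{Po} H. Poincar\'e, Les fonctions analytiques de deux variables et la repr\'esentation conforme, \emph{Rend. Circ. Mat. Palermo} 23 (1907), 185--220.
\bibitem{Su} T. J. Suffridge, The principle of subordination applied to functions of several variables, \emph{Pacific J. Math.} 33 (1970), 241--248.
\bibitem{Wa} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, \emph{Geom. Topol.} 22 (2018), 55--104.
\bibitem{Zw} W. Zwonek, The Carath\'eodory isometries between the products of balls, \emph{Arch. Math.} 65 (1995), 434--443.
\end{thebibliography}

\end{document}
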